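\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\EX}{\mathsf{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vev}[1]{\big\langle #1\big\rangle}
\newcommand{\mm}{^{[m]}}

\title{Off-Critical SLE(2) and SLE(4):\\ a Resolvent Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauer, Bernard and Cantini found that massive SLE(4) and SLE(2) arise from
the critical curves through martingale weights built from
$\zeta$-regularized determinants. We give a short proof of their results.
On the $L^2$ space of the mass, the time derivative of the Green operator
has rank one and its trace is integrable in time. Consequently the
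determinants need no counterterm. One formula for the derivative of the
resolvent then yields both martingales, both drifts, the martingale
property of the massive correlation functions, and the factorization of the
free boson measure. No coupling with a free field, a loop soup or a lattice
model is used.
\end{abstract}

\section{Introduction}

Loewner's equation turns a planar interface into a real function $\xi_t$,
and at a critical point this function is a Brownian motion. Close to the
critical point, statistical mechanics suggests that the law of an initial
piece of the interface acquires a density: the ratio of the off-critical
and critical partition functions in the domain cut along that piece. Such a
ratio should be a martingale for the critical curve, and its logarithmic
derivative should be the drift of $\xi_t$.

The suggestion fails for percolation, where the two laws are singular
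\cite{NW}. Bauer, Bernard and Cantini \cite{BBC} showed that it is correct
for the mass perturbations of the free boson and of the symplectic fermion,
which correspond to SLE(4) and SLE(2). Their partition functions contain
the determinant of $-\Delta+m^2$ in the cut domain.

Most of the work lies in differentiating this determinant along the curve.
The derivative involves the area integral of the squared Poisson kernel,
which can diverge at the tip. In \cite{BBC} the determinant is therefore
converted into a point-split expression by a small-time expansion of the
heat kernel. A conformal radius term is moved to the other factor of the
partition function, and the remainder is differentiated by means of a
further kernel identity.

These steps can be omitted. Although the integral in question may be
infinite at exceptional times, it is integrable in time. The Green operator
therefore moves along an absolutely continuous path, and its resolvent can
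be differentiated like the inverse of a matrix. Moreover, once the
determinants at time $t$ are divided by those at time $0$, the integral
defining their $\zeta$-function converges at $s=0$. Each martingale
property is then one application of the product rule.

\section{Summary}\label{summary}

The partition function approach goes back to \cite{BBK}, and the results
proved here are those of \cite{BBC}. Makarov and Smirnov \cite{MS} found
the drifts from martingale observables and the massive Hadamard formula.
Chelkak and Wan \cite{CW} proved the convergence of massive loop-erased
random walk (LERW). The time integrability mentioned above, for SLE(2), and
its use with the stochastic Fubini theorem appear in their work. Papon
coupled massive SLE(4) to the massive free field \cite{Pa1}. She then
obtained its density in terms of Brownian loops by weighting the critical
coupling with a Wick square \cite{Pa2}, referring to \cite{BBC} for the
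passage to determinants. For $\kappa=2$, the loop decoration theorem of
\cite{BS} gives another route to such densities, followed in \cite{CLSX}
for negative $m^2$. We use no result of these papers as an input. The ideas
we borrow are credited where they occur.

Let $\Omega$ be a simply connected subdomain of the upper half plane $\bH$.
Let $m$ be a bounded measurable real function on $\Omega$ with
\begin{equation}\label{hyp}
 \int_\Omega m^2(z)\,(1+\im z)\,d^2z<\infty .
\end{equation}
This covers bounded masses of bounded support in $\bH$, which may reach the
real axis. After a translation it also covers all bounded masses in bounded
domains. Conformal covariance carries the results to other domains. We set
\[
 \nu=\frac{m^2(z)\,d^2z}{4\pi},\qquad \cH=L^2(\nu),\qquad
 \ip fg=\int fg\,d\nu,\qquad \|f\|^2=\ip ff .
\]

Write $\Omega_t=\Omega\setminus\gamma_{[0,t]}$ for the cut domain and
$h_t=g_t-\xi_t$ for the Loewner map onto $\bH$ that sends the tip to $0$.
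The massless one-point function, Poisson kernel and Green function are
\[
 \varphi_t=\varphi_++\sqrt2\,\arg h_t,\qquad
 \theta_t=-\im\frac2{h_t},\qquad
 G_t(z,w)=-\log\bigg|\frac{h_t(z)-h_t(w)}{h_t(z)-\overline{h_t(w)}}\bigg|^2 .
\]
The boundary values of $\varphi_t$ are an arbitrary constant $\varphi_+$ on
the right and $\varphi_-=\varphi_++\pi\sqrt2$ on the left. For a boundary
arc $[a,b]$ not containing the starting point $0$, let $\Psi_t$ be $\pi$
times its harmonic measure in $\Omega_t$, and put
\[
 \Gamma_t=\frac12\Big(\frac1{h_t(a)}-\frac1{h_t(b)}\Big)>0 .
\]
The massive counterparts $\Phi_t$, $\Theta_t$, $G\mm_t$, $\Psi\mm_t$,
$\Gamma\mm_t$ are defined in Section \ref{massive}. The symbol
$\partial_\xi$ denotes the derivative in $\xi_t$ at fixed $g_t$, taken under
the integral sign as in \cite{BBC}. Finally,
\[
 D_t=\frac{\Det[-\Delta+m^2]_{\Omega_t}}{\Det[-\Delta]_{\Omega_t}}\bigg/
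     \frac{\Det[-\Delta+m^2]_{\Omega}}{\Det[-\Delta]_{\Omega}}
\]
is the $\zeta$-regularized ratio of Dirichlet determinants, normalized at
time $0$; see Appendix \ref{appdet}. We prove three statements.

\medskip\noindent
{\bf (I) The determinant.} Almost surely along chordal SLE(2) or SLE(4), for
all $t$,
\begin{equation}\label{det}
 D_t=\exp\Big(-2\int_0^t\ip{\theta_s}{\Theta_s}\,ds\Big)\in(0,1].
\end{equation}

\noindent
{\bf (II) Massive SLE(4).} The process
\[
 \cZ_t=D_t^{-1/2}\exp\big(-\tfrac12\ip{\varphi_t}{\Phi_t}\big)
\]
is a uniformly integrable martingale for chordal SLE(4). Weighting by
$\cZ_t/\cZ_0$ gives an equivalent law $P_m$, under which
\[
 d\xi_t=2\,dB\mm_t+F_t\,dt,\qquad
 F_t=4\,\partial_\xi\log\cZ_t=-2\sqrt2\,\ip{\theta_t}{\Phi_t},
\]
with $B\mm$ a Brownian motion. Let $X$ be the massive free field, that is,
the Gaussian field with mean $\Phi_t$ and covariance $G\mm_t$ in
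$\Omega_t$. Its correlation functions at distinct points are
$P_m$-martingales. So is $\vev{e^{(J,X)}}\mm_{\Omega_t}$, where
$(J,X)=\int JX\,d^2z$ and $J$ is bounded, complex and compactly supported.
If $\Omega_\pm$ are the right and left sides of the complete curve, then
\begin{equation}\label{factor}
 \vev{e^{(J,X)}}\mm_{\Omega}
 =\EX\mm\Big[\vev{e^{(J,X)}}\mm_{\Omega_+}\,
             \vev{e^{(J,X)}}\mm_{\Omega_-}\Big],
\end{equation}
where the massive field in $\Omega_\pm$ has boundary value $\varphi_\pm$.

\medskip\noindent
{\bf (III) Massive SLE(2).} The process $\tilde\cZ_t=D_t\Gamma\mm_t$ is a
positive local martingale for chordal SLE(2), and $\tilde\cZ_t/\Gamma_t$ is
a bounded martingale for dipolar SLE(2) aimed at $[a,b]$. Under the weighted
law $P_m$, until the curve reaches the arc,
\[
 d\xi_t=\sqrt2\,dB\mm_t+2\,\partial_\xi\log\Gamma\mm_t\,dt .
\]
The massive symplectic fermion correlation functions (\ref{wick}), divided
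by $\Gamma\mm_t$, are local martingales for $P_m$.

\medskip
Two details differ from \cite{BBC}. We normalize $\Gamma_t$ by its
definition there as a limit at the tip; the closed formula printed there
differs by a constant factor. Also, the limit of $\Phi_t$ in $\Omega_\pm$ is
the massive harmonic function with boundary value $\varphi_\pm$, which in
general is not constant.

Section \ref{basics} derives the variation formula on which everything
rests. Sections \ref{sle4} and \ref{sle2} deduce (II) and (III) from it and
from (I). Appendix \ref{appdet} proves (I), and Appendix \ref{apptip}
contains an elementary estimate at the tip.

\section{SLE basics and the resolvent}\label{basics}

\subsection{The critical flow}

Fix a conformal map $g_0:\Omega\to\bH$ and label boundary points by their
images. Chordal SLE($\kappa$) is the solution of
$\partial_tg_t=2/(g_t-\xi_t)$ with $\xi_t=\sqrt\kappa B_t$. For
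$\kappa\le4$, it is almost surely generated by a curve $\gamma$ such that
$g_0(\gamma)$ is simple, runs from $0$ to $\infty$, and does not return to
the real axis. A given point is almost surely not on the curve \cite{RS}.
In particular the curve has zero area.

Loewner's equation gives
$\partial_t\log(h_t(z)-h_t(w))=-2/(h_t(z)h_t(w))$. The same holds with
$h_t(w)$ replaced by its conjugate, or with $w$ on the boundary. Up to a
constant, $\Psi_t$ equals $\arg(h_t-h_t(b))-\arg(h_t-h_t(a))$. Taking real
and imaginary parts, we get Hadamard's formulas
\begin{equation}\label{had}
 dG_t(z,w)=-2\theta_t(z)\theta_t(w)\,dt,\qquad
 d\Psi_t(z)=-2\theta_t(z)\Gamma_t\,dt .
\end{equation}
It\^o's formula gives
\begin{equation}\label{ito}
 d\arg h_t=\frac{\theta_t}2\,d\xi_t+\frac{4-\kappa}2\,\im\frac1{h_t^2}\,dt,
 \qquad
 d\frac1{h_t}=\frac{d\xi_t}{h_t^2}+\frac{\kappa-2}{h_t^3}\,dt .
\end{equation}
Thus $d\varphi_t=\sqrt2\,\theta_t\,dB_t$ for $\kappa=4$, while $\theta_t(z)$
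and $\Gamma_t$ are local martingales for $\kappa=2$.

We need one probabilistic estimate. Put $\alpha_t=\arg h_t(z)-\pi/2$. Then
$\im h_t^{-2}=\frac12\theta_t^2\tan\alpha_t$ and $\alpha_t\tan\alpha_t\ge0$.
By (\ref{ito}), the drift of $\alpha_t^2$ is at least
$\frac\kappa4\theta_t(z)^2$ when $\kappa\le4$. Since
$\alpha_t^2\le\pi^2/4$, optional stopping gives
\begin{equation}\label{energy}
 \EX\int_0^\infty\theta_t(z)^2\,dt\le\frac{\pi^2}\kappa,
 \qquad\text{hence}\qquad
 \int_0^\infty\|\theta_t\|^2\,dt<\infty\quad\text{a.s.}
\end{equation}
In particular $\theta_t\in\cH$ for almost every $t$. For $\kappa=4$ this is
the familiar computation behind the free field coupling \cite{SS}.

\subsection{Stochastic calculus}

We use three textbook facts.

\smallskip\noindent
$\bullet$ It\^o's product rule holds for bounded bilinear functions of
Hilbert space valued processes $dY=A\,dB+A'\,dt$, provided
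$\|A\|^2+\|A'\|$ is almost surely locally integrable \cite[Ch.~4]{DZ}.

\smallskip\noindent
$\bullet$ (Stochastic Fubini theorem.) Let $\mu$ be a finite measure and
$H_t(z)$ be jointly measurable and predictable, with
$\int d\mu\int_0^TH_t^2\,dt<\infty$ almost surely. Then $\int d\mu$ and
$\int_0^TdB_t$ may be interchanged \cite[Thm.~IV.65]{Pr}.

\smallskip\noindent
$\bullet$ (Girsanov's theorem.) Weight the law by a positive martingale
$M/M_0$ with $dM=Mf\,dB$. Then $B-\int f\,dt$ becomes a Brownian motion, and
$Y$ becomes a local martingale whenever $MY$ was one. If
$\int_0^\infty f^2dt$ is bounded by a constant, the positive solution of
$dM=Mf\,dB$ is uniformly integrable and has a positive limit
\cite[Ch.~VIII]{RY}.

\subsection{Massive solutions}\label{massive}

By domain monotonicity, $G_t(z,w)\le G_0(z,w)\le2\log(1+2\im w/|z-w|)$.
Together with (\ref{hyp}) this shows that
\[
 C_0=\sup_z\|G_0(z,\cdot)\|<\infty .
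\]
So $K_tf(z)=\ip{G_t(z,\cdot)}f$ defines a nonnegative Hilbert--Schmidt
operator on $\cH$. Its resolvent $R_t=(1+K_t)^{-1}$ is symmetric and has
norm at most $1$.

Let $W$ be planar Brownian motion with generator $\Delta$. Let $\sigma$ be
its exit time from $\Omega_t$, and $L=\int_0^\sigma m^2(W_s)\,ds$. For
$u=\varphi_t$ or $u=\Psi_t$, the massive solution with the same boundary
values is
\begin{equation}\label{fk}
 u\mm(z)=\EX_z\big[e^{-L}\,u(W_{\sigma-})\big].
\end{equation}
We write $\Phi_t=\varphi\mm_t$. For $u=G_t(\cdot,x)$ we set
$u\mm=G\mm_t(\cdot,x)$, which is $4\pi$ times the Green function of $W$
killed at rate $m^2$ and on exit. Killing gives $|\Phi_t|\le\max|\varphi_\pm|$,
and $0\le u\mm\le u$ in the other two cases. In all three cases the
Feynman--Kac theory \cite{CZ} gives the resolvent equation
\begin{equation}\label{res}
 u\mm(z)=u(z)-\ip{G_t(z,\cdot)}{u\mm},
 \qquad\text{so that}\qquad u\mm=R_tu\ \text{ in }\cH .
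\end{equation}

The massive kernels at the tip are
\begin{equation}\label{tipdef}
 \Theta_t(x)=\theta_t(x)-\ip{\theta_t}{G\mm_t(\cdot,x)},\qquad
 \Gamma\mm_t=\Gamma_t-\ip{\theta_t}{\Psi\mm_t}.
\end{equation}
Appendix \ref{apptip} shows that these integrals converge for every $t$,
that they agree with the limits at the tip used in \cite{BBC}, and that
$0<\Gamma\mm_t\le\Gamma_t$. When $\theta_t\in\cH$, the symmetry of $R_t$
gives $\Theta_t(x)=\theta_t(x)-K_tR_t\theta_t(x)$. Hence
\begin{equation}\label{Theta}
 \Theta_t=R_t\theta_t\ \text{ in }\cH,\qquad
 |\Theta_t(x)|\le\theta_t(x)+C_0\|\theta_t\| .
\end{equation}

\subsection{The variation formula}

By (\ref{had}) and (\ref{energy}),
\[
 K_t=K_0-2\int_0^t\theta_s\otimes\theta_s\,ds ,
\]
and the integral converges in trace norm. Since
$R_t-R_s=R_t(K_s-K_t)R_s$, the resolvent is absolutely continuous too, with
\[
 dR_t=2\,\Theta_t\otimes\Theta_t\,dt .
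\]

Each of the functions $\varphi_t$ (for $\kappa=4$), $G_t(\cdot,x)$ and
$\Psi_t$ satisfies $du_t=\theta_t\,dN_t$ for a scalar process $N$. The
differentials $dN_t$ are respectively $\sqrt2\,dB_t$, $-2\theta_t(x)\,dt$
and $-2\Gamma_t\,dt$. By (\ref{energy}) and Fubini's theorem, stochastic in
the first case, these equations also hold in $\cH$. The product rule for
$u\mm_t=R_tu_t$ now gives
\begin{equation}\label{var}
 \boxed{\ du\mm_t=\Theta_t\,\big(dN_t+2\ip{\theta_t}{u\mm_t}\,dt\big)\ }
\end{equation}
in $\cH$. The formula also holds at each point $z$. Indeed, write $dN\mm_t$
for the bracket in (\ref{var}) and differentiate (\ref{res}):
\[
 du\mm_t(z)=\theta_t(z)\,dN_t+2\theta_t(z)\ip{\theta_t}{u\mm_t}\,dt
 -\ip{G_t(z,\cdot)}{\Theta_t}\,dN\mm_t=\Theta_t(z)\,dN\mm_t .
\]

In view of (\ref{tipdef}), the last two cases are the massive Hadamard
formulas
\begin{equation}\label{mhad}
 dG\mm_t(z,w)=-2\Theta_t(z)\Theta_t(w)\,dt,\qquad
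 d\Psi\mm_t(z)=-2\Theta_t(z)\Gamma\mm_t\,dt .
\end{equation}
Their derivation uses no stochastic integral. On the event where the curve
has zero area and $\int\|\theta_t\|^2dt<\infty$, they therefore hold for all
masses satisfying $\tilde m^2=\tau m^2$, $0\le\tau\le1$, and at all points
off the curve (with $z\ne w$ in the first formula).

\section{Massive SLE(4)}\label{sle4}

\subsection{The martingale and the drift}

Put $f_t=\ip{\theta_t}{\Phi_t}$, which equals $\ip{\Theta_t}{\varphi_t}$
for almost every $t$. By (\ref{var}),
\begin{equation}\label{dphi}
 d\varphi_t=\sqrt2\,\theta_t\,dB_t,\qquad
 d\Phi_t=\Theta_t\,(\sqrt2\,dB_t+2f_t\,dt).
\end{equation}
The product rule gives
\[
 d\ip{\varphi_t}{\Phi_t}
 =2\sqrt2\,f_t\,dB_t+2f_t^2\,dt+2\ip{\theta_t}{\Theta_t}\,dt .
\]
By (\ref{det}) the last term is $-d\log D_t$. Therefore
\[
 d\log\cZ_t=-\sqrt2\,f_t\,dB_t-f_t^2\,dt,
 \qquad\text{that is,}\qquad d\cZ_t=-\sqrt2\,f_t\,\cZ_t\,dB_t ,
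\]
and $\cZ_t$ is a local martingale.

For uniform integrability we follow \cite{MS}. We have
$|f_t|\le\max|\varphi_\pm|\,\ip{\theta_t}1$, and (\ref{had}) gives
$2\int_0^\infty\ip{\theta_t}1^2dt\le\ip1{K_01}$. So $\int_0^\infty f_t^2dt$
is bounded by a constant. It follows that $P_m$ is equivalent to SLE(4) on
complete curves. In particular the massive curve is simple and reaches its
target.

Under $P_m$, the process $B\mm_t=B_t+\sqrt2\int_0^tf_s\,ds$ is a Brownian
motion, so $\xi_t=2B_t$ has drift $-2\sqrt2f_t$. This equals
$4\,\partial_\xi\log\cZ_t$, because
$\partial_\xi\varphi_t=\theta_t/\sqrt2$ while $R_t$ and $D_t$ depend only on
$g_t$.

\subsection{Correlation functions and decomposition of the field}

Equations (\ref{dphi}) and (\ref{mhad}) now read
\[
 d\Phi_t(z)=\sqrt2\,\Theta_t(z)\,dB\mm_t,\qquad
 dG\mm_t(z,w)=-2\Theta_t(z)\Theta_t(w)\,dt .
\]
They have the form of the critical equations, and the critical argument
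\cite{SS,Dub,BBC} applies. A correlation function at distinct points
$z_1,\dots,z_n$ is a sum over partial pairings, with a factor $G\mm_t$ for
each pair and a factor $\Phi_t$ for each remaining point. The drift produced
by the covariation of $\Phi_t(z_i)$ and $\Phi_t(z_j)$ cancels that of the
term in which $i$ and $j$ are paired.

For a source $J$, the bounds (\ref{energy}) and (\ref{Theta}) allow us to
integrate both equations against $J$. This shows that
\[
 M_t=\vev{e^{(J,X)}}\mm_{\Omega_t}
 =\exp\Big((J,\Phi_t)+\tfrac12(J,G\mm_tJ)\Big)
\]
satisfies $dM_t=\sqrt2\,(J,\Theta_t)M_t\,dB\mm_t$. All these local
martingales are bounded, since $|\Phi_t|\le\max|\varphi_\pm|$ and
$0\le G\mm_t\le G_0$. They are therefore martingales.

It remains to let $t\to\infty$ in $\EX\mm[M_t]=M_0$. A Brownian path started
in $\Omega_\pm$ leaves that domain through $\partial\Omega$ or through some
point $\gamma_s$. For all large $t$ it leaves $\Omega_t$ at the same moment,
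and sees the boundary value $\varphi_\pm$ there. By dominated convergence in
(\ref{fk}), $\Phi_t$ tends to the massive one-point function of
$\Omega_\pm$.

Similarly, the event that a Brownian bridge stays in $\Omega_t$ decreases to
the event that it stays in $\Omega_+$ or stays in $\Omega_-$. So $G\mm_t$
decreases to the massive Green function on each side, and to $0$ for points
on opposite sides. Hence $M_\infty$ is the product in (\ref{factor}), and
bounded convergence proves that identity.

For imaginary $J$, (\ref{factor}) says that $X$ can be sampled by drawing
the curve from $P_m$ and then two independent massive fields in
$\Omega_\pm$. This completes the proof of (II).

\section{Massive dipolar LERW}\label{sle2}

\subsection{The martingale}

Now $\kappa=2$. We treat arcs and interior points together, letting
$(u_t,c_t)$ stand for either $(\Psi_t,\Gamma_t)$ or
$(G_t(\cdot,x),\theta_t(x))$. Then $c\mm_t$ is $\Gamma\mm_t$ or
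$\Theta_t(x)$, and (\ref{tipdef}), (\ref{mhad}) become
\[
 c\mm_t=c_t-\ip{\theta_t}{u\mm_t},\qquad
 du\mm_t=-2\Theta_t\,c\mm_t\,dt .
\]
By (\ref{ito}), $dc_t=\partial_\xi c_t\,d\xi_t$ and
$d\theta_t(w)=\partial_\xi\theta_t(w)\,d\xi_t$. Apply the product rule to
$\theta_t(w)u\mm_t(w)$ and integrate over $w$:
\begin{equation}\label{dc}
 dc\mm_t=\partial_\xi c\mm_t\,d\xi_t+2\ip{\theta_t}{\Theta_t}\,c\mm_t\,dt,
 \qquad
 \partial_\xi c\mm_t=\partial_\xi c_t-\ip{\partial_\xi\theta_t}{u\mm_t}.
\end{equation}
By (\ref{det}), $dD_t=-2\ip{\theta_t}{\Theta_t}D_t\,dt$. Hence
\begin{equation}\label{mart2}
 d\big(D_tc\mm_t\big)=D_t\,\partial_\xi c\mm_t\,d\xi_t ,
\end{equation}
so both $D_t\Gamma\mm_t$ and $D_t\Theta_t(x)$ are local martingales.

We must justify the integration over $w$. Let
$r_t=\min(|h_t(a)|,|h_t(b)|)$ for an arc and $r_t=|h_t(x)|$ for a point;
this process is continuous and positive. Appendix \ref{apptip} provides a
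deterministic $\beta\in\cH$ such that
\begin{equation}\label{tip}
 0\le u\mm_t(w)\le u_t(w)\le|h_t(w)|\,\beta(w)/r_t .
\end{equation}
Since $\theta_t\le2/|h_t|$ and
$|\partial_\xi\theta_t|=2|\im h_t^{-2}|\le2\theta_t/|h_t|$, we obtain
\[
 \theta_t\,u\mm_t\le2\beta/r_t,\qquad
 |\partial_\xi\theta_t|\,u\mm_t\le2\theta_t\,\beta/r_t .
\]
The first bound makes $c\mm_t$ continuous in $t$, by dominated convergence.
The second gives the hypothesis of the stochastic Fubini theorem, because
$\EX\int\beta^2d\nu\int_0^\infty\theta_t^2\,dt<\infty$ by (\ref{energy}).
The $dt$ term is absolutely integrable since
$\ip{\theta_t}{|\Theta_t|}\le\|\theta_t\|^2$. This proves (\ref{dc}).

\subsection{The drift}

For the arc $[a,b]$ we have $0<\tilde\cZ_t\le\Gamma_t\le1/r_t$. Let $T_n$ be
the smaller of $n$ and the first time at which $r_t\le1/n$. Stopped at
$T_n$, both $\Gamma_t$ and $\tilde\cZ_t$ are bounded martingales.

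Weighting by $\Gamma_t$ gives $\xi_t$ the drift
$2\,\partial_\xi\log\Gamma_t=2/h_t(a)+2/h_t(b)$. This is dipolar SLE(2),
whose lifetime is $T=\lim T_n$. Under the dipolar law,
$\tilde\cZ_t/\Gamma_t$ is then a martingale with values in $(0,1]$. Its
limit at $T$, once normalized, is the density that defines $P_m$.

Up to time $T_n$, the density of $P_m$ with respect to chordal SLE(2) is
$\tilde\cZ_{T_n}/\tilde\cZ_0$. By (\ref{mart2}) and Girsanov's theorem, the
drift of $\xi_t$ under $P_m$ is $2\,\partial_\xi\log\Gamma\mm_t$.

\subsection{Fermionic correlation functions}

Consider fermions of one charge at the tip and at $z_1,\dots,z_N$, and of
the opposite charge at $x_0,\dots,x_N$, all points being distinct. By Wick's
rule their correlation function is
\begin{equation}\label{wick}
 \mathcal C_t=\det\Big[\,u\mm_{i,t}(z_1),\ \dots,\ u\mm_{i,t}(z_N),\
 c\mm_{i,t}\,\Big]_{0\le i\le N},
\end{equation}
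where $(u_i,c_i)$ is the pair attached to $x_i$. We allow any $x_i$ to be an
arc, which represents an integrated boundary fermion. For $N=0$ this gives
$\Theta_t(x)$, or $\Gamma\mm_t$ for a second arc.

We use the column argument of \cite{BBC}. Absorb $D_t$ into the last column,
whose entries become local martingales by (\ref{mart2}). The other columns
have finite variation. By (\ref{mhad}), the time derivative of each of them
is a multiple of the last column, so it contributes nothing to the
differential of the determinant. Thus $D_t\mathcal C_t$ is a chordal local
martingale. By Girsanov's theorem,
$\mathcal C_t/\Gamma\mm_t=D_t\mathcal C_t/\tilde\cZ_t$ is a local martingale
for $P_m$ on $[0,T)$. This completes the proof of (III).

\appendix

\section{The ratio of determinants}\label{appdet}

Let $\Delta_t$ be the Dirichlet Laplacian of $\Omega_t$. The
$\zeta$-function prescription for the four determinants in $D_t$ is
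\[
 \log D_t=-\zeta'(0),\qquad
 \zeta(s)=\frac1{\Gamma_{\rm Euler}(s)}\int_0^\infty v^{s-1}k(v)\,dv,
\]
where
\[
 k(v)=\Tr\big(e^{v(\Delta_t-m^2)}-e^{v\Delta_t}\big)
     -\Tr\big(e^{v(\Delta_0-m^2)}-e^{v\Delta_0}\big).
\]
We shall see that the integral converges for $0\le s<1/2$, and we take
$\zeta'(0)$ as $s\downarrow0$. Any analytic continuation through $0$ has
this same derivative.

As in \cite{BBC}, we interpolate in the mass. Let $p^\tau_t(v;z,w)$ be the
kernel of $e^{v(\Delta_t-\tau m^2)}$, which is continuous on
$\Omega_t\times\Omega_t$ \cite{CZ}. The operator
$m\,e^{v(\Delta_t-\tau m^2)}$ has Hilbert--Schmidt norm $O(v^{-1/2})$. So
Duhamel's formula holds in trace norm, and it gives
\[
 k(v)=v\int_0^1d\tau\int m^2(z)\,(p^\tau_0-p^\tau_t)(v;z,z)\,d^2z .
\]
The integrand is nonnegative, since it counts Brownian loops that meet the
curve (compare \cite{LW,Dub}). More precisely, for $z,w\in\Omega_t$,
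\begin{equation}\label{heat}
 0\le(p^\tau_0-p^\tau_t)(v;z,w)\le
 \min\Big(\operatorname{dist}(w,\partial\Omega_t)^{-2},\
 (\im z\,\im w)^{1/2}\,v^{-3/2}\Big).
\end{equation}
The first bound follows from the strong Markov property at the exit time of
$\Omega_t$ and the inequality $e^{-d^2/4v}/(4\pi v)\le d^{-2}$. The second
follows by comparison with the heat kernel of $\bH$, which is
$e^{-|z-w|^2/4v}(1-e^{-\im z\,\im w/v})/(4\pi v)$.

Let $\Theta^\tau_s$ be the Poisson kernel for the squared mass $\tau m^2$,
so that $\Theta^\tau_s=(1+\tau K_s)^{-1}\theta_s$ in $\cH$. For $z\ne w$,
integrating (\ref{mhad}) gives
\[
 4\pi\int_0^\infty(p^\tau_0-p^\tau_t)(v;z,w)\,dv
 =2\int_0^t\Theta^\tau_s(z)\,\Theta^\tau_s(w)\,ds .
\]
Both sides are continuous at $w=z$, by dominated convergence. On the left we
use (\ref{heat}). On the right we use (\ref{Theta}), (\ref{energy}) and the
continuity of $\Theta^\tau_s$. That continuity holds because
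$w\mapsto G_s(w,\cdot)$ is bounded in $\cH$ and continuous almost
everywhere, hence weakly continuous.

Set $w=z$ and integrate over $\nu$ and $\tau$. All integrands are
nonnegative, and $\int_0^1(1+\tau K)^{-2}d\tau=(1+K)^{-1}$ for $K\ge0$.
Therefore
\[
 \int_0^\infty k(v)\,\frac{dv}v
 =2\int_0^tds\int_0^1d\tau\,\big\|(1+\tau K_s)^{-1}\theta_s\big\|^2
 =2\int_0^t\ip{\theta_s}{\Theta_s}\,ds ,
\]
which is finite by (\ref{energy}). Moreover $k(v)=O(v^{-1/2})$ by
(\ref{heat}) and (\ref{hyp}). The integral defining $\zeta$ thus converges
for $0\le s<1/2$ and is continuous there. Since
$1/\Gamma_{\rm Euler}(s)=s+O(s^2)$, we get
$\zeta'(0)=\int_0^\infty k(v)\,dv/v$. This proves (I).

\section{LERW: estimates at the tip}\label{apptip}

The Green function of $\bH$, $G_\bH(p,q)=\log(1+4\im p\,\im q/|p-q|^2)$,
satisfies
\begin{equation}\label{green}
 |q|\,G_\bH(p,q)\le|p|\,\big(16+2G_\bH(p,q)\big).
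\end{equation}
This is clear if $|q|\le2|p|$. Otherwise $|p-q|\ge|q|/2$, and then
$G_\bH(p,q)\le16|p|/|q|$.

For a point $x$, take $p=h_t(w)$ and $q=h_t(x)$. This gives (\ref{tip}) with
$\beta=16+2G_0(\cdot,x)$. For an arc, $\Psi_t$ is the integral of
$\im h_t/|h_t-y|^2$ over a set of real $y$ with $|y|\ge r_t$. It is
therefore at most $8|h_t|/r_t$ when $|h_t|\le r_t/2$, and it never exceeds
$\pi$. So (\ref{tip}) holds with $\beta=8$. In both cases
$\theta_tu_t\le2\beta/r_t$, and the integrals in (\ref{tipdef}) converge.

Now let $z_\delta=h_t^{-1}(i\delta)$ and $\delta\downarrow0$. The explicit
formulas give $u_t(z_\delta)/2\delta\to c_t$. The functions
$|h_t|\,G_t(z_\delta,\cdot)/2\delta$ converge pointwise to $|h_t|\,\theta_t$.
By (\ref{green}) they are at most $8+G_0(z_\delta,\cdot)$, so they are
bounded in $\cH$ and converge weakly. By (\ref{tip}) we may pair them with
$u_t/|h_t|$ and with $u\mm_t/|h_t|$. Using (\ref{res}), we find
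\[
 \frac{K_tu_t(z_\delta)}{2\delta}\to\ip{\theta_t}{u_t},\qquad
 \frac{u\mm_t(z_\delta)}{2\delta}\to c\mm_t .
\]
The second limit identifies (\ref{tipdef}) with the definition by a limit at
the tip, and it shows that $0\le c\mm_t\le c_t$.

Finally, the Markov property gives
$\EX_z[L\,\Psi_t(W_{\sigma-})]=K_t\Psi_t(z)$. Jensen's inequality in
(\ref{fk}) then yields $\Psi\mm_t\ge\Psi_t\exp(-K_t\Psi_t/\Psi_t)$.
Evaluating at $z_\delta$, dividing by $2\delta$ and passing to the limit,
\[
 \Gamma\mm_t\ge\Gamma_t\exp\big(-\ip{\theta_t}{\Psi_t}/\Gamma_t\big)>0 .
\]

\end{document}
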